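\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Prym Varieties and Disjoint Sections of Kodaira Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kodaira fibrations, complete families of curves, Prym varieties}
\subjclass[2020]{14H10, 14H40, 14D06}

\begin{abstract}
We prove that every Kodaira fibration of genus $3$ or $4$ becomes, after a finite base change, a finite cover of the product of its base with $\bP^1$. The same holds in any genus when the Prym varieties of the fibers are simple.

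It follows that every complete curve in the complex moduli space $\cM_g$, $g\le 4$, lifts to a complete curve in $\cM_{g,n}$ for all $n$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

We work over $\bC$. Let $S$ be a smooth irreducible quasi-projective variety and $\pi:X\to S$ a \emph{smooth fibration of genus $g\ge2$}, that is, a smooth projective morphism whose fibers are connected curves of genus $g$. It is a \emph{Kodaira fibration} if $S$ is a complete curve and the fibers vary in moduli. We write
\[
F_n(X/S)=\{(x_1,\dots,x_n)\in X\times_S\dots\times_SX \mid x_i\ne x_j\text{ for }i\ne j\}.
\]
The \emph{lifting problem} asks for a subvariety of $F_n(X/S)$ that is proper and surjective over $S$. For a Kodaira fibration this amounts to finding $n$ disjoint sections after a finite base change, so that the corresponding complete curve in $\cM_g$ lifts to $\cM_{g,n}$.

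Choi \cite{Ch} posed the problem of lifting complete subvarieties along the forgetful maps, and solved it in positive characteristic. His proof rests on the semiampleness theorem of Keel, which fails over $\bC$, see \cite{K}. A related question of Faber and Looijenga (\cite{FL}, Question 11.2) was recently answered by Chen, Gounelas and Ottem \cite{CGO}. For a fixed curve $C$ they construct a complete curve $T$ and a morphism $T\times C\to\bP^1$ that is non constant on both factors. They deduce that the fibers of $\cM_{g,n}\to\cM_g$ are covered by complete curves.

We are interested in curves that are not contained in these fibers. By an \emph{alteration} we mean a projective, surjective and generically finite morphism $S'\to S$ with $S'$ smooth and irreducible, and we put $X'=X\times_SS'$.

\begin{definition}
A \emph{transversal map} for $\pi$ is a morphism $\varphi:X'\to\bP^1$, for some alteration $S'\to S$, that is non constant on every fiber of $X'\to S'$. Its \emph{degree} is its degree on these fibers.
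\end{definition}

A transversal map exhibits $X'$ as a finite cover of $S'\times\bP^1$. The original examples of Kodaira have one, because their fibers cover a fixed curve. In general there is no such curve, and a pencil of ample divisors on a fibered surface always has base points.

We look for $\varphi$ as follows. Let $Y\to X$ be an \'etale double cover with involution $\iota$. Every point of a suitable translate of the Prym variety can be written as $D-\iota D$, with $D$ effective of degree $g-1$. If the point has finite order, a multiple of $D-\iota D$ is the divisor of a function $z$, and we can arrange that $z+z^{-1}$ descends to $X$. This is a relative form of the construction of \cite{CGO}, where the divisors have degree $g$. With degree $g-1$ the points that produce base points form a subset of codimension at least two. We then need a torsion multisection that misses this subset, and over a curve we get one from the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}. Our result is the

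\begin{theorem}
\label{main}
A smooth fibration $\pi:X\to S$ of genus $g$ has a transversal map in the following cases:
\begin{enumerate}
\item $g\le3$ and $S$ has any dimension. Here there is one of degree $2g-2$;
\item $g=4$ and $S$ is a curve;
\item $g\ge5$, $S$ is a curve, and the Prym varieties of the connected \'etale double covers of the fibers are all simple.
\end{enumerate}
Suppose moreover, in any of these cases, that $S$ is a curve and that $c_1,\dots,c_n$ are distinct points of a fiber $X_b$. Then there are a transversal map $\varphi$ and a point $b'\in S'$ over $b$ such that $\varphi$ takes distinct values at $c_1,\dots,c_n\in X'_{b'}$.
\end{theorem}

Section~\ref{s:prym} contains the construction, and in Section~\ref{s:torsion} we find the torsion multisections when the base is a curve. The three cases are then treated in Sections~\ref{s:g3}, \ref{s:g4} and~\ref{s:g5}.

\medskip
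As in \cite{CGO}, Proposition 2.1, the fibers of a transversal map give points that never collide. We obtain

\begin{proposition}
\label{lift}
In the cases of Theorem~\ref{main}, for every $n$ there is a subvariety of $F_n(X/S)$ that is proper and surjective over $S$. If $S$ is a complete curve, every point of $F_n(X/S)$ lies on a complete curve that maps onto $S$.
\end{proposition}

\begin{proof}
The morphism $X'\to S'\times\bP^1$ given by a transversal map $\varphi$ is finite and surjective between smooth varieties, so it is flat. For distinct $\lambda_1,\dots,\lambda_n\in\bP^1$ the scheme
\[
V=\varphi^{-1}(\lambda_1)\times_{S'}\dots\times_{S'}\varphi^{-1}(\lambda_n)\subset F_n(X'/S')
\]
is therefore finite and flat over $S'$. Each irreducible component of $V$ maps onto $S'$, and its image in $F_n(X/S)$ is proper and surjective over $S$. For the second statement take $\varphi$ and $b'$ as in the last part of Theorem~\ref{main}, put $\lambda_i=\varphi(c_i)$, and take a component through $(c_1,\dots,c_n)$.
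\end{proof}

A complete curve in $\cM_g$ has a finite cover that carries a smooth fibration. Hence \emph{every complete curve in $\cM_3$ or $\cM_4$ is the image of a complete curve in $\cM_{3,n}$ or $\cM_{4,n}$ respectively, for all $n$}. In genus $3$ we can take for $S$ the moduli space with level $3$ structure, and we find a subvariety of $\cM_{3,n}$ that is proper and surjective over the whole of $\cM_3$.

This solves the lifting problem in genus $3$, and for Kodaira fibrations of genus $4$. We do not solve it in general. For $g\ge5$ the hypothesis of case 3 holds for a very general complete intersection curve (Proposition~\ref{general}), but we are not able to remove it (Remark~\ref{limit}). For $g\ge4$ we prove nothing about bases of dimension greater than one.

\section{Prym varieties and dihedral covers}
\label{s:prym}

The composition of two alterations is an alteration, so we may replace $S$ by an alteration at any time. Resolving the closure in $X$ of a closed point of the generic fiber, we may assume that $\pi$ has a section. After a finite \'etale base change $\Pic^0(X/S)$ has a section of order two. This is represented by a line bundle $\eta$ on $X$ that is trivial along the section of $\pi$, and $\eta^{2}\cong\cO_X$. We get an \'etale double cover
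\[
p:Y\to X
\]
whose fibers $Y_s$ over $S$ are connected curves of genus $2g-1$. Let $\iota$ be its involution. We may also assume that $Y\to S$ has a section $o$.

Let $J=\Pic^0(Y/S)$ and let $P=(1-\iota)J$ be the family of Prym varieties (see \cite{M}). It is an abelian scheme of relative dimension $g-1$. The section $\delta=o-\iota o$ of $J$ satisfies $2\delta=(1-\iota)\delta\in P$. On the relative symmetric products we have the morphisms
\[
a_k:\Sym^k(Y/S)\to J,\qquad a_k(D)=D-\iota D=(1-\iota)(D-ko)+k\delta .
\]
We put
\[
Q=P+(g-1)\delta,\qquad W=a_{g-3}\bigl(\Sym^{g-3}(Y/S)\bigr).
\]
Here $W$ is empty if $g=2$ and is the zero section if $g=3$. In general $W$ is a closed subset of $Q$, because $2\delta\in P$, and its fibers have dimension at most $g-3$.

\begin{lemma}
\label{sums}
Let $s\in S$.
\begin{enumerate}
\item $Q_s$ contains a point killed by $2$.
\item The map $a_{g-1}:\Sym^{g-1}Y_s\to Q_s$ is surjective and generically finite.
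\item If $D\in\Sym^{g-1}Y_s$ and $a_{g-1}(D)\notin W$, then $D$ and $\iota D$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e\in P_s$ with $2e=2(g-1)\delta_s$. Then $(g-1)\delta_s-e$ lies in $Q_s$ and is killed by $2$.

The irreducible curve $\Gamma=(1-\iota)(Y_s-o_s)$ contains $0$ and generates $P_s$. Hence the sums $\Gamma,\ \Gamma+\Gamma,\dots$ increase in dimension until they fill $P_s$. So $a_{g-1}$ is surjective, and its source and target have the same dimension.

Finally, suppose that $y$ belongs to $D$ and to $\iota D$. Since $y\ne\iota y$, we can write $D=y+\iota y+D'$ with $D'$ effective of degree $g-3$. Then $a_{g-1}(D)=a_{g-3}(D')\in W$.
\end{proof}

\begin{proposition}
\label{construction}
Let $S'\to S$ be an alteration and $N\ge1$ an integer. Let $\cD\subset Y'=Y\times_SS'$ be a relative effective divisor of degree $g-1$. Assume that for every $t\in S'$ the point $a_{g-1}(\cD_t)$ is killed by $N$ and does not lie in $W$. Then, after an \'etale base change of degree at most two, there is a commutative diagram of morphisms
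\[
\xymatrix{
Y' \ar[r]^{z} \ar[d]_{p} & \bP^1 \ar[d]^{w\mapsto w+w^{-1}}\\
X' \ar[r]^{\varphi} & \bP^1
}
\]
in which $\operatorname{div}z=N(\cD-\iota\cD)$, $z\cdot\iota^*z=1$, and $\varphi$ is a transversal map of degree $N(g-1)$.
\end{proposition}

\begin{proof}
The line bundle $\cO(N(\cD-\iota\cD))$ is trivial on the fibers, so it is the pullback of a line bundle on $S'$. Locally on $S'$ there is therefore a rational function $z$ with divisor $N(\cD-\iota\cD)$, unique up to a unit of the base. The function $z\cdot\iota^*z$ has neither zeros nor poles, so it is a unit of the base. Replacing $z$ by $uz$ multiplies it by $u^2$. Thus the choices of $z$ with $z\cdot\iota^*z=1$ form an \'etale double cover of $S'$. We replace $S'$ by a connected component of this cover, and now $z$ is globally defined.

By Lemma~\ref{sums} the divisors $\cD$ and $\iota\cD$ are disjoint. So $z$ is a morphism to $\bP^1$, of degree $N(g-1)$ on each fiber. The morphism $z+z^{-1}$ is invariant under $\iota$ and descends to $X'=Y'/\iota$. Both vertical arrows have degree two, so $\varphi$ also has degree $N(g-1)$ on each fiber.
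\end{proof}

\begin{remark}
If $N$ is the exact order of $a_{g-1}(\cD_t)$, an $N$-th root of $z$ defines an \'etale cover of $X'_t$ with dihedral Galois group of order $2N$. The divisor $\cD_t$ is cut out by a section of the associated flat $\bP^1$-bundle. The construction of \cite{CGO} is written in terms of these bundles.
\end{remark}

\section{Torsion multisections}
\label{s:torsion}

In this section $S=B$ is a curve, so alterations are finite. We consider the condition
\begin{equation}
\label{star}
\tag{$*$}
\text{no fiber $W_b$ contains a translate of a non zero abelian subvariety of $P_b$,}
\end{equation}
which is preserved by base change.

By Lemma~\ref{sums}, after a finite \'etale base change $Q$ has a section killed by $2$. We translate by this section to identify $Q$ with $P$, and regard $W$ as a subset of $P$. For even $N$ this identification preserves the points killed by $N$. After a further finite base change, all endomorphisms of the geometric generic fiber of $P$ are defined over $K=\bC(B)$. They extend to endomorphisms of $P$.

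A \emph{torsion point} of an abelian scheme is a point of finite order in its fiber. We need two known results.

\begin{theorem}[Raynaud \cite{R}]
\label{raynaud}
An irreducible subvariety of a complex abelian variety in which the torsion points are Zariski dense is the translate of an abelian subvariety by a torsion point.
\end{theorem}

\begin{theorem}[Gao--Habegger \cite{GH}]
\label{rmm}
Let $A$ be an abelian scheme of relative dimension $h\ge1$ over a smooth irreducible quasi-projective complex variety. Let $Z\subset A$ be an irreducible subvariety such that $\bigcup_{m\in\bZ}[m]Z$ is Zariski dense in $A$. If the torsion points are Zariski dense in $Z$, then $\dim Z\ge h$.
\end{theorem}

\begin{lemma}
\label{kernels}
Assume \eqref{star}. There are finitely many non zero endomorphisms $\psi_1,\dots,\psi_r$ of $P$ such that every torsion point of $W$ lies in $\Lambda=\bigcup_i\ker\psi_i$.
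\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of the Zariski closure of the set of torsion points of $W$. The torsion points are dense in $Z$. It is enough to find one non zero endomorphism that kills $Z$.

If $Z$ lies in a fiber, it is a single torsion point by Theorem~\ref{raynaud} and \eqref{star}. Multiplication by its order will do.

Suppose that $Z$ dominates $B$. We have $\dim Z\le\dim W\le g-2$, while $P$ has relative dimension $g-1$. By Theorem~\ref{rmm} the set $\bigcup_m[m]Z$ is not dense in $P$. Let $L$ be an algebraic closure of $\bC(Z)$ and let $x\in P(L)$ be the generic point of $Z$. The Zariski closure of $\bZ x$ is then a proper algebraic subgroup of $P_L$. By Poincar\'e reducibility it is killed by a non zero $\psi\in\End(P_L)$. Since $\End(P_L)=\End(P_{\overline K})=\End(P)$, we get $Z\subset\ker\psi$.
\end{proof}

\begin{lemma}
\label{avoid}
Assume \eqref{star}. Then $\Lambda_b$ is a proper closed subset of $P_b$ for all $b$. If $\tau\in P[N]$ does not lie in $\Lambda$, the connected component $T$ of $P[N]$ through $\tau$ is disjoint from $W$.
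\end{lemma}

\begin{proof}
By rigidity a non zero endomorphism of $P$ is non zero on every fiber, and this gives the first statement. The scheme $P[N]$ is finite and \'etale over $B$, so the kernel of $\psi_i:P[N]\to P[N]$ is open and closed. Hence $T\cap\Lambda=\emptyset$. All the points of $T$ are torsion points, and we conclude by Lemma~\ref{kernels}.
\end{proof}

Next we separate the given points $c_1,\dots,c_n\in X_b$. Choose $y_i\in Y_b$ over $c_i$, and let $U$ be the complement in $Y_b$ of the $2n$ points $y_i$, $\iota y_i$. Let $G(x,y)$ be the Green function of an $\iota$-invariant volume form on $Y_b$, with singularity $\log|x-y|$ along the diagonal. The function
\[
u(x,y)=G(x,y)-G(\iota x,y)
\]
is symmetric, changes sign when $\iota$ is applied to one variable, and is harmonic in each variable for $x\ne y,\iota y$. For an effective divisor $D=\sum x_k$ we put $u_D(y)=\sum u(x_k,y)$.

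\begin{lemma}
\label{green}
The numbers $|u_D(y_1)|,\dots,|u_D(y_n)|$ are distinct for all $D$ in a dense subset $\Omega\subset\Sym^{g-1}U$ that is open in the classical topology.
\end{lemma}

\begin{proof}
For $i\ne j$ the two functions $u_D(y_i)\pm u_D(y_j)$ are real analytic on the connected manifold $U^{g-1}$. They are unbounded, as one sees by letting $x_1$ tend to $y_i$ while the other points stay fixed. Their zero sets are therefore closed and nowhere dense.
\end{proof}

\begin{proposition}
\label{criterion}
Assume \eqref{star}, and let $c_1,\dots,c_n$ be distinct points of $X_b$. Then there are a transversal map $\varphi:X'\to\bP^1$ and a point $b'\in B'$ over $b$ such that $\varphi$ takes distinct values at $c_1,\dots,c_n\in X'_{b'}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{sums} and~\ref{avoid} there is a dense Zariski open subset of $\Sym^{g-1}Y_b$ on which $a_{g-1}$ is \'etale and takes values outside $\Lambda_b$. Its intersection with $\Omega$ maps onto a non empty open subset of $P_b$, in the classical topology. Torsion points are dense in that topology. We can thus choose $D$ in this intersection so that $\tau=a_{g-1}(D)$ is killed by an even integer $N>0$.

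Let $T$ be the connected component of $P[N]$ through $\tau$. It is disjoint from $W$ by Lemma~\ref{avoid}. The morphism $a_{g-1}:\Sym^{g-1}(Y/B)\to P$ is \'etale at $D$, because it is a morphism of smooth $B$-schemes that is \'etale at $D$ on the fiber. So near $D$ the scheme $a_{g-1}^{-1}(T)$ is a curve, \'etale over $B$. Let $B'$ be the normalization of its irreducible component through $D$, and let $b'$ be the point over $D$. The morphism $B'\to B$ is proper and non constant, hence finite and surjective.

The pullback to $B'$ of the universal divisor satisfies the hypotheses of Proposition~\ref{construction}. We obtain $z$ and $\varphi$, after replacing $B'$ by an \'etale cover and $b'$ by a point over it.

On the fiber over $b'$ the function $\log|z|-Nu_D$ is harmonic everywhere, so it is constant. It changes sign under $\iota$, so it is zero. If $\varphi(c_i)=\varphi(c_j)$, then $z(y_i)=z(y_j)^{\pm1}$ and therefore $|u_D(y_i)|=|u_D(y_j)|$. Since $D\in\Omega$, this forces $i=j$.
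\end{proof}

\section{The case $g\le3$}
\label{s:g3}

Here $S$ has arbitrary dimension. After a finite \'etale base change we may assume that $J[2]$ is a disjoint union of sections. One of them, say $\tau$, is contained in $Q\setminus W$. For $g=2$ this follows from Lemma~\ref{sums}, as $W$ is empty. For $g=3$ we have $Q=P$ and $W$ is the zero section, so any non zero section of $P[2]$ will do.

By Lemma~\ref{sums} the morphism $a_{g-1}^{-1}(\tau)\to S$ is projective and surjective. Take a closed point of its generic fiber, and let $S'$ be a resolution of the closure of this point. Then $S'\to S$ is an alteration. Proposition~\ref{construction} applies to the pullback of the universal divisor, with $N=2$, and gives a transversal map of degree $2g-2$.

The fibers of $W$ are finite. So when $S$ is a curve, condition \eqref{star} holds and Proposition~\ref{criterion} gives the statement about $c_1,\dots,c_n$. Case 1 of Theorem~\ref{main} follows.

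\section{The case $g=4$}
\label{s:g4}

Now $W_b=a_1(Y_b)$ is the Abel--Prym curve.

\begin{lemma}
Condition \eqref{star} holds for every smooth fibration of genus $4$ over a curve.
\end{lemma}

\begin{proof}
The curve $W_b$ is a translate of the irreducible curve $\Gamma$ that appears in the proof of Lemma~\ref{sums}. If it contained a translate of a non zero abelian subvariety, then $\Gamma$, which passes through $0$, would be an elliptic subgroup of $P_b$. This is impossible, because $\Gamma$ generates $P_b$ and $\dim P_b=3$.
\end{proof}

Together with Proposition~\ref{criterion}, this gives case 2 of Theorem~\ref{main}. No hypothesis on the fibers is needed: they may be hyperelliptic or bielliptic, and their Prym varieties may be decomposable.

\section{The case $g\ge5$}
\label{s:g5}

If $P_b$ is simple, its only non zero abelian subvariety is $P_b$ itself. Since $\dim W_b<\dim P_b$, condition \eqref{star} holds in case 3, and Proposition~\ref{criterion} finishes the proof of Theorem~\ref{main}.

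It remains to see that there are Kodaira fibrations to which case 3 applies. Let $M$ be the moduli space of curves of genus $g$ with symplectic level $3$ structure, and let $M^*$ be the normalization in $M$ of the Satake compactification of $\cM_g$. The complement of $M$ in $M^*$ has codimension two. So a general complete intersection curve in $M^*$ lies in $M$ and is the base of a Kodaira fibration.

\begin{proposition}
\label{general}
For $g\ge5$, the Kodaira fibration over a very general complete intersection curve in $M^*$ satisfies the hypothesis of case 3.
\end{proposition}

\begin{proof}
The pairs $(C,\eta)$ whose Prym variety is not simple form a countable union of subvarieties of the moduli space of \'etale double covers. It suffices to show that each of them has codimension at least two, for then a very general complete intersection curve avoids the corresponding loci in $M$.

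Near a very general point $(C,\eta)$ of such a subvariety, the family of Prym varieties is isogenous to a product of two non zero factors. This gives a decomposition
\[
H^0(C,K_C\otimes\eta)=U_1\oplus U_2,\qquad U_1,U_2\ne0.
\]
The codifferential of the Prym map is the multiplication $\Sym^2H^0(K_C\otimes\eta)\to H^0(K_C^{2})$, see \cite{B}. Hence the tangent space of the subvariety, taken in the deformation space of $C$, annihilates the image $U_1\cdot U_2$ of $U_1\otimes U_2$. A product of non zero sections is non zero, so Hopf's lemma gives
\[
\dim U_1\cdot U_2\ge\dim U_1+\dim U_2-1=g-2.
\]
The codimension is therefore at least $g-2$.
\end{proof}

\begin{remark}
\label{limit}
The proof uses only \eqref{star}, for one choice of the cover $Y\to X$, and this is weaker than simplicity. The method does need some condition of this kind. Suppose that a fiber $W_b$ contains a non zero abelian subvariety of $P_b$, and that the monodromy acts transitively on the points of $P_b$ of each given order. Then every torsion multisection of $P$ meets $W$. We do not know whether a Kodaira fibration with these properties can fail to have a transversal map.
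\end{remark}

\end{document}
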